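\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
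\DeclareMathOperator{\Fract}{Fract}

\begin{document}
\title{Superrigidity of quantized coordinate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multiplication of the quantized coordinate ring
$\OO_q(G)$ of a connected semisimple group determines its Hopf structure
when $q$ is not a root of unity: every Hopf algebra which is isomorphic
to $\OO_q(G)$ as an algebra is isomorphic to it as a Hopf algebra.

If $G$ has no direct factor $\SL_2$ or $\PGL_2$, a Morita equivalence is
already enough. Both statements are false for $q=1$.
\end{abstract}
\maketitle

\section{Introduction}

The algebra underlying a Hopf algebra usually remembers little about the
coproduct. For group algebras, the question of how much it remembers is
the isomorphism problem for group rings. For coordinate rings, it asks
whether an algebraic group is determined by its underlying variety, see
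Popov \cite{Po}. Here the answer is negative even for semisimple groups:
the map $(g,h)\mapsto(gh^{-1},\pm h)$ identifies the variety
$\mathrm{SO}_4=(\SL_2\times\SL_2)/\{\pm1\}$ with $\SL_2\times\PGL_2$.

This paper treats the same question for quantum groups. Let $\KK$ be an
algebraically closed field of characteristic $0$, let $G$ be a connected
semisimple group over $\KK$, and let $\OO_q(G)$ be its quantized
coordinate ring.

\begin{problem}\label{prob}
Assume that $q$ is not a root of unity. Is every Hopf algebra which is
isomorphic to $\OO_q(G)$ as an algebra isomorphic to it as a Hopf algebra?
\end{problem}

Earlier work has gone in two directions. One compares members of a known
family of quantum groups with each other, as in Jimbo's isomorphism
problem for quantized enveloping algebras, see Li--Yu \cite{LY}. The other
allows the second quantum group to be arbitrary and takes place in operator
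algebras. So{\l}tan \cite{So} showed that certain quantum spaces carry no
group structure, and Donvil--Vaes \cite{DV} constructed quantum groups
which are determined by their von Neumann algebras. The $q$-deformations of
compact Lie groups are far from rigid in that setting. By Woronowicz
\cite{Wo} and Giselsson \cite{Gi}, their $C^*$-algebras do not even depend
on $q\in(0,1)$. We know of no earlier result on Problem \ref{prob} in which
the second Hopf structure is arbitrary. We solve the problem for all $G$.

\begin{theorem}\label{tA}
Let $G$ be a connected semisimple group and assume that $q$ is not a root
of unity. Every Hopf algebra which is isomorphic to $\OO_q(G)$ as a
$\KK$-algebra is isomorphic to $\OO_q(G)$ as a Hopf algebra.
\end{theorem}

Equivalently, the algebra automorphisms of $\OO_q(G)$ act transitively on
its Hopf structures. Apart from rank one factors, much less than the
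algebra is needed. All Morita equivalences below are $\KK$-linear.

\begin{theorem}\label{tB}
Assume in addition that $G$ has no direct factor isomorphic to $\SL_2$ or
$\PGL_2$. Then every Hopf algebra which is Morita equivalent to $\OO_q(G)$
is isomorphic to $\OO_q(G)$ as a Hopf algebra.
\end{theorem}

Thus the category of modules over $\OO_q(G)$, with no tensor product and no
fiber functor, singles out this quantum group among all Hopf algebras.

\begin{corollary}\label{cC}
Let $K_q$, $0<q<1$, be the standard deformation of a compact connected
semisimple Lie group. A compact quantum group whose algebra of regular
functions is isomorphic to that of $K_q$ as a complex algebra is isomorphic
to $K_q$.
\end{corollary}

The proofs go as follows. Let $H$ be Morita equivalent to $\OO_q(G)$. We
complete $H$ along its torus $T$ of characters. The completion does not
depend on the coproduct, and it is graded by the cone spanned by the simple
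roots. Each extremal ray of this cone yields two skew primitive functionals
on $H$. Together with $T$, they generate either a quantum
$\mathfrak{sl}_2$ or an algebra whose relevant simple modules are one
dimensional. The second possibility would produce too many units in a
quotient of $H$, and we exclude it in Section \ref{s4}. The Hilbert series
of the completion then fixes the Cartan matrix. This gives a map from a
quantized enveloping algebra to the dual of $H$, and its transpose is the
required isomorphism.

The passage to an associated graded Hopf algebra and the treatment of
linking and Serre relations are dual forms of the lifting method of
Andruskiewitsch and Schneider \cite{AS}. Their characterization of quantum
groups starts from hypotheses on the coradical and the braiding. Here nothing
is assumed about the coalgebra, and both the braiding and the linking have to
be extracted from the multiplication. Restriction to the extremal rays of a
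cone inside a completed algebra was used for automorphism groups by Yakimov
\cite{Y2}.

Section \ref{s2} collects the facts about $\OO_q(G)$ that we need. Section
\ref{s3} transfers them to $H$, Section \ref{s4} determines the braiding and
the linking, and Section \ref{s5} proves the results stated above.

\section{The algebras $\OO_q(G)$}\label{s2}

\subsection{Definitions}\label{2.1}
Let $X$ be the character lattice of a maximal torus $T=\Hom(X,\KK^*)$ of
$G$. Denote the standard basis of $\KK[X]$ by $\{e^\la\}$. Let
$\al_1,\dots,\al_r$ be the simple roots, $\al_i^\vee$ the simple coroots,
$a_{ij}=\langle\al_j,\al_i^\vee\rangle$, $\Phi_+$ the set of positive roots,
and $Q_+=\sum_i\NN\al_i$.

We allow a separate parameter for each simple factor. Thus $q$ stands for a
tuple $(q_1,\dots,q_r)$ such that on each component of the Dynkin diagram
$q_i=v^{d_i}$, where $d_i$ are the usual symmetrizing integers and
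$v\in\KK^*$ is not a root of unity. Set
\[
K_i=\al_i^\vee(q_i)\in T,\qquad
K_\be=\prod_iK_i^{n_i}\quad\text{for }\be=\sum_in_i\al_i .
\]
The map $\be\mapsto K_\be$ is injective on the root lattice. For $\la\in X$,
the scalar $\la(K_i)$ is a power of $q_i$, so it is either $1$ or not a root
of unity.

The Hopf algebra $\UU=\UU_q(G)$ is generated by the group algebra $\KK T$ and
elements $E_i,F_i$. Its relations are
\[
tE_it^{-1}=\al_i(t)E_i,\quad tF_it^{-1}=\al_i(t)^{-1}F_i,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}
\]
and the quantum Serre relations. The elements of $T$ are grouplike, and
\[
\De(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\De(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
A finite dimensional $\UU$-module is \emph{rational} if it is a sum of
$T$-weight spaces with weights in $X$. The Hopf algebra
$A=\OO_q(G)\subset\UU^*$ is the span of the matrix coefficients of the
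rational modules. We use the following known facts.

\smallskip
(F1) Multiplication gives $\UU\cong\UU^-\otimes\KK T\otimes\UU^+$, where
$\UU^+$ and $\UU^-$ are generated by the $E_i$ and the $F_i$. Both have
Hilbert series $\prod_{\be\in\Phi_+}(1-\mathsf t^\be)^{-1}$, and the Drinfeld
pairing between them is nondegenerate \cite[Chapters 4, 6, 8]{Ja}.

(F2) Rational modules are semisimple. The simple ones $V(\la)$ are indexed by
the dominant $\la\in X$ and have the same characters as the simple
$G$-modules \cite{APW,Ja}.

(F3) Every finite dimensional simple $A$-module is one dimensional and is
given by evaluation at a point of $T$.

\smallskip
For simply connected simple groups, (F3) is part of the description of the
spectrum of $A$, see \cite{Jo,HLT,Y1}, and it passes to tensor products. In
general, let $\widetilde G$ be the simply connected cover of $G$. The
noetherian algebra $\OO_q(\widetilde G)$ is graded by a finite group, with
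identity component $A$. Hence a finite dimensional $A$-module $M$ embeds in
the finite dimensional module $\OO_q(\widetilde G)\otimes_AM$, and (F3)
follows.

\subsection{The completion along the torus}\label{2.2}
Let $I$ be the kernel of the surjective restriction map $A\to\KK[X]$. For
$\be',\be''\in Q_+$, let $B_{\be',\be''}\subset\UU^*$ be the span of the
functionals
\[
u^-tu^+\mapsto\varphi(u^-)\la(t)\psi(u^+),\qquad
\varphi\in(\UU^-_{-\be'})^*,\ \la\in X,\ \psi\in(\UU^+_{\be''})^*,
\]
where $\varphi$ and $\psi$ vanish on the other weight spaces. Put
\[
B_\be=\bigoplus_{\be'+\be''=\be}B_{\be',\be''},\qquad
B=\bigoplus_{\be\in Q_+}B_\be,\qquad \wh B=\prod_{\be\in Q_+}B_\be .
\]
Write $B_n$ and $B_{\ge n}$ for the sums of the $B_\be$ with $\be$ of height
$n$ and of height at least $n$. The algebra $B$ is the quantum big cell, and
the following statement is essentially standard.

\begin{proposition}\label{pB}
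The space $B$ is a $Q_+$-graded algebra which contains $A$, and $B_0=\KK[X]$.

{\rm(i)} For $u\in B_\be$ and $\la\in X$ we have $e^\la u=\la(K_\be)ue^\la$.

{\rm(ii)} Each $B_\be$ is free over $\KK[X]$, and the generating series of
the ranks is $\prod_{\be\in\Phi_+}(1-\mathsf t^\be)^{-2}$.

{\rm(iii)} The algebra $B$ is generated by $B_0$ and $B_1$.

{\rm(iv)} The inclusion induces isomorphisms $A/I^n\cong B/B_{\ge n}$ for all $n$.
\end{proposition}

\begin{proof}
For $u^\pm\in\UU^\pm$ we have
\[
\De(u^+)\in\sum_\be\UU^+K_\be\otimes\UU^+_\be,\qquad
\De(u^-)\in\sum_\be\UU^-_{-\be}\otimes\UU^-K_\be^{-1}.
\]
This shows that $B$ is a graded algebra, gives (i), and gives
$B_{\be',0}B_{0,\be''}=B_{\be',\be''}$. Part (ii) follows from (F1). The
nondegeneracy in (F1) says that $\bigoplus B_{0,\be}$ and
$\bigoplus B_{\be,0}$ are generated in degrees $0$ and $1$, which proves
(iii). Matrix coefficients of rational modules lie in $B$, and
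$I=A\cap B_{\ge1}$.

For dominant $\la$, the diagonal coefficient of a highest weight vector of
$V(\la)$ is $e^\la$. Fix a regular dominant $\rho\in X$ and put $s=e^\rho$.
The two coefficients of $V(\rho)$ between the weights $\rho$ and $\rho-\al_i$
form a $\KK[X]$-basis of $B_{\al_i}$. So $B$ is generated by $s^{-1}$ and
homogeneous elements of $A$. By (i),
$B=\bigcup_kAs^{-k}=\bigcup_ks^{-k}A$. Therefore
$B_{\ge1}=\bigcup_kIs^{-k}$, and by (iii) and induction,
$B_{\ge n}=\bigcup_kI^ns^{-k}$. Since $s$ is invertible modulo $I$, it is
invertible modulo $I^n$. It follows that $A\cap B_{\ge n}=I^n$ and that $A$
maps onto $B/B_{\ge n}$.
\end{proof}

\subsection{Two lemmas in rank one}\label{2.3}
The algebra $R=\OO_v(\SL_2)$ has generators $a,b,c,d$ and relations
\begin{gather*}
ab=vba,\quad ac=vca,\quad bd=vdb,\quad cd=vdc,\quad bc=cb,\\
ad=1+vbc,\quad da=1+v^{-1}bc .
\end{gather*}
It is a noetherian domain, and the monomials $a^nb^kc^l$, $d^nb^kc^l$ form a
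basis. Its associated graded algebra for the total degree is also a domain,
see \cite{BG}. Its ideal $I$ is $(b,c)$. The subalgebra spanned by the
monomials of even total degree is $R'=\OO_v(\PGL_2)$.

\begin{lemma}\label{lunit}
Every module automorphism of a nonzero right ideal $P$ of $R$ is a scalar.
\end{lemma}

\begin{proof}
The automorphism is left multiplication by some $u\in\Fract R$ with $uP=P$.
The total degree extends to $\Fract R$ and is bounded below on $P$, so
$\deg u=0$. Thus $u$ preserves a nonzero finite dimensional filtration piece
of $P$ and has an eigenvector there. Hence $u\in\KK$.
\end{proof}

\begin{lemma}\label{lnormal}
Every normal element of $R'$ which lies in $I'=R'\cap(b,c)$ lies in $(I')^2$.
\end{lemma}

\begin{proof}
Grade $R'$ by $\deg a=1$, $\deg d=-1$, $\deg b=\deg c=0$. Then $R'_0$ consists
of the even polynomials in $b,c$, and $R'_2=a^2R'_0$, $R'_{-2}=d^2R'_0$. For
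$u\in R'_n$ we have $u\,bc=v^{2n}bc\,u$.

Let $z\ne0$ be normal, and define an automorphism $\sigma$ by
$zu=\sigma(u)z$. Comparing highest and lowest components in
$z\,bc=\sigma(bc)z$ gives $\sigma(bc)\in R'_0$. Then $\sigma(bc)=v^{2n}bc$
whenever the component $z_n$ is nonzero. So $z$ is homogeneous, say of degree
$n$, and $\sigma$ is graded. The units of $R'_0$ are scalars, so $\sigma$
rescales $a^2$ and $d^2$. It therefore rescales
$a^2d^2=(1+v^3bc)(1+vbc)$, which forces $n=0$.

If also $z\in I'$, then $z$ lies in the ideal of $R'_0$ generated by the
products $uu'$ with $u,u'\in\{b,c\}$. Finally,
$uu'=(ua)(du')-v(uu')(bc)\in(I')^2$.
\end{proof}

\section{Hopf algebras Morita equivalent to $\OO_q(G)$}\label{s3}

In Sections \ref{s3} and \ref{s4}, $(H,\De,\ep)$ is a Hopf algebra which is
Morita equivalent to $A=\OO_q(G)$. Let $J$ be the intersection of the kernels
of the characters of $H$. The characters form a group, so $J$ is a Hopf ideal.

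\subsection{The ring theoretic input}\label{3.1}
Let $\mathfrak n_i$ be the ideal of $\wh B$ consisting of the elements whose
components along the ray $\NN\al_i$ all vanish. The next proposition contains
everything that we use about the Morita equivalence.

\begin{proposition}\label{pM}
There is an algebra embedding $\iota\colon H\to\wh B$ with the following
properties.

{\rm(i)} It induces isomorphisms $H/J^n\cong B/B_{\ge n}$ for all $n$.

{\rm(ii)} Let $N_i=\iota^{-1}(\mathfrak n_i)$. If a unit of $H/N_i$ maps to a
multiple of $e^\la$ in $H/J=\KK[X]$, then $\langle\la,\al_i^\vee\rangle=0$.

If $H=A$ as an algebra, one can take $\iota$ to be the inclusion.
\end{proposition}

\begin{proof}
Write $H=\eta M_m(A)\eta=\End_A(P)$, where $\eta$ is a full idempotent and
$P=\eta A^m$. The equivalence preserves finite dimensional modules. By (F3),
the finite dimensional simple $H$-modules correspond to the points $t\in T$,
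and their dimensions are the ranks of the matrices $\eta(t)$. This rank does
not depend on $t$, and it equals $1$ because $H$ has a counit. Hence
$J=\eta M_m(I)\eta$, and $J^n=\eta M_m(I^n)\eta$ by Morita theory.

The $\KK[X]$-module $P/PI$ is projective of rank one, so it is free. Choose
$w\in P$ lifting a generator, with $w=1$ if $H=A$. By Nakayama's lemma for
nilpotent ideals, $w$ is a basis of the projective $A/I^n$-module $P/PI^n$ for
every $n$. So $\eta\wh B^m$ is free on $w$. Define $\iota$ by
$hw=w\,\iota(h)$. Then (i) follows from Proposition \ref{pB}(iv), and $\iota$
is injective because $\bigcap I^n=0$.

For (ii), let $\theta\colon A\to R=\OO_{q_i}(\SL_2)$ be the restriction to the
subalgebra generated by $E_i,F_i,K_i^{\pm1}$. It kills $A\cap\mathfrak n_i$. If
$h\in N_i$, then $hP\subset w\,\mathfrak n_i$, so the entries of the matrix $h$
lie in $A\cap\mathfrak n_i$. Thus $\theta$ induces a homomorphism
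$H/N_i\to\End_R(P_R)$, where $P_R=\theta(\eta)R^m$.

Let $\wh R\supset R$ be the $(b,c)$-adic completion. It is a noetherian domain,
because its associated graded algebra is one. As above, $\theta(\eta)\wh R^m$
is free on $\theta(w)$. So $\theta(\eta)$ has rank one over $\Fract\wh R$, hence
over $\Fract R$, and $P_R$ is isomorphic to a right ideal of $R$. By Lemma
\ref{lunit}, a unit of $H/N_i$ acts on $P_R$ by a scalar. On
$P_R/P_R(b,c)\cong\KK[a^{\pm1}]$ it acts by a multiple of
$a^{\langle\la,\al_i^\vee\rangle}$. This proves (ii).
\end{proof}

In the Hopf algebra $H/J=\KK[X]$, the coproduct of $e^\la$ is a unit, hence a
multiple of some $e^\mu\otimes e^\nu$. The counit axiom gives $\mu=\nu=\la$.
We replace $e^\la$ by $\ep(e^\la)^{-1}e^\la$, which affects neither
Proposition \ref{pB}(i)--(iii) nor Proposition \ref{pM}. The elements $e^\la$
are now grouplike, and the group of characters of $H$ is identified with
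$T=\Hom(X,\KK^*)$.

\subsection{The associated graded Hopf algebra}\label{3.2}
The algebra $\gr_JH=B$ inherits a coproduct $\ol\De$ which respects the grading
by height. The two coactions of $B_0=\KK[X]$ define a left and a right
$X$-grading on the algebra $B$. They commute, and $e^\la$ has degree $\la$ for
both. They preserve each $B_\be$, since $B_\be$ is an eigenspace for conjugation
by the $e^\la$.

Let $S=\bigoplus S_\be$ be the subalgebra of right degree zero. Then
$B=\bigoplus_\la Se^\la$, so
\begin{equation}\label{hilb}
\sum_\be(\dim S_\be)\,\mathsf t^\be=\prod_{\be\in\Phi_+}(1-\mathsf t^\be)^{-2}.
\end{equation}
Choose a basis $y_i^+,y_i^-$ of $S_{\al_i}$ which is homogeneous for the left
grading. For an index $a=(i,\pm)$, write $y_a=y_i^\pm$, $K_a=K_i$ and
$\bar a=(i,\mp)$, and let $\ka_a\in X$ be the left degree of $y_a$. The $y_a$
generate $S$, and
\[
\ol\De(y_a)=y_a\otimes1+e^{\ka_a}\otimes y_a .
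\]
The weights $\ka_a$ are unknown at this point. Put $p_{ab}=\ka_a(K_b)$.

Let $u\in S$ have left degree $\ka(u)$. Write the components of $\ol\De(u)$ in
$B_1\otimes B$ and $B\otimes B_1$ as
\[
\sum_cy_ce^{\ka(u)-\ka_c}\otimes\partial_c(u)\quad\text{and}\quad
\sum_c\partial'_c(u)e^{\ka_c}\otimes y_c .
\]
This defines linear operators $\partial_c,\partial'_c$ on $S$ with
$\partial_c(y_a)=\partial'_c(y_a)=\delta_{ac}$. For $u'\in S_\be$ they satisfy
\begin{equation}\label{leib}
\begin{aligned}
\partial_c(uu')&=\partial_c(u)u'+\ka(u)(K_c)\,u\,\partial_c(u'),\\
\partial'_c(uu')&=u\,\partial'_c(u')+\ka_c(K_\be)\,\partial'_c(u)u' .
\end{aligned}
\end{equation}

\begin{lemma}\label{lplane}
Let $a=(i,+)$. Then $p_{a\bar a}p_{\bar aa}=1$ and
$y_ay_{\bar a}=p_{a\bar a}y_{\bar a}y_a$. The monomials $y_a^ky_{\bar a}^l$ form
a basis of $S^{(i)}=\bigoplus_nS_{n\al_i}$. For $c\in\{a,\bar a\}$, each of
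$\partial_c,\partial'_c$ lowers the exponent of $y_c$ in such a monomial by one,
up to a nonzero scalar, and kills the monomial if this exponent is zero.
\end{lemma}

\begin{proof}
Since $\dim S_{2\al_i}=3$, there is a nontrivial relation
$\sum\xi_{bc}y_by_c=0$ with $b,c\in\{a,\bar a\}$. Applying $\partial_c$ gives
$\xi_{cb}+p_{bc}\xi_{bc}=0$ for all $b,c$. As $p_{cc}\ne-1$, we get
$\xi_{cc}=0$, and the first assertion follows. The monomials therefore span
$S^{(i)}$, and they are independent by \eqref{hilb}. The last assertion follows
from \eqref{leib}, because $(n)_p=1+p+\dots+p^{n-1}$ is nonzero for $n\ge1$ and
$p=p_{cc}^{\pm1}$.
\end{proof}

\subsection{Skew primitive functionals}\label{3.3}
Let $H^\circ$ be the finite dual of $H$. For $g\in T$ put
\[
\PP_g=\{x\in H^*\mid x(hh')=x(h)\ep(h')+g(h)x(h')\}.
\]
These are the elements $x\in H^\circ$ with $\De(x)=x\otimes1+g\otimes x$. They
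kill $J^2$. The torus $T$ acts on $\PP_g$ by conjugation in $H^\circ$, and we
refer to this action when we speak of weights in $H^\circ$.

\begin{lemma}\label{lprim}
{\rm(i)} If $\be\in Q_+$ has height at least $2$, then
$\PP_{K_\be}=\KK(1-K_\be)$. In particular, every element of $\PP_{K_\be}$ has
weight zero.

{\rm(ii)} For each $a$ there is $x_a\in\PP_{K_a}$ of weight $\ka_a$ whose
restriction to $J/J^2=B_1$ is given by $x_a(y_be^\la)=\delta_{ab}$.

{\rm(iii)} Let $t\in T$. The functional $x_{a_1}\cdots x_{a_n}t$ kills
$J^{n+1}$. On $J^n/J^{n+1}=B_n$ it is given by
$ue^\la\mapsto\la(t)\,\partial_{a_n}\cdots\partial_{a_1}(u)$ for
$u\in S\cap B_n$.
\end{lemma}

\begin{proof}
Let $g\ne1$ and $x\in\PP_g$. View $x$ as a functional on
$H/J^2\cong B_0\oplus B_1$. Commutativity of $B_0$ shows that $x|_{B_0}$ is a
multiple of $1-g$. Next, $x(y_be^\la)=x(y_b)$ and $x(e^\la y_b)=\la(g)x(y_b)$.
By Proposition \ref{pB}(i), $x(y_b)=0$ unless $g=K_b$. This proves (i). For
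$g=K_i$ the values $x(y_i^\pm)$ can be prescribed freely, so restriction gives
an isomorphism
\[
\PP_{K_i}/\KK(1-K_i)\cong S_{\al_i}^* .
\]
The formula for $\ol\De(y_b)$ yields $(txt^{-1})(y_b)=\ka_b(t)x(y_b)$. The action
of $T$ on the finite dimensional space $\PP_{K_i}$ is rational, so the basis dual
to $y_i^\pm$ lifts to weight vectors. This proves (ii).

We have $\De(J^n)\subset\sum_kJ^k\otimes J^{n-k}$. So if a functional $f$ kills
$J^n$, then $x_af$ kills $J^{n+1}$. Moreover, only the component of $\ol\De$ in
$B_1\otimes B_{n-1}$ contributes to the values of $x_af$ on $B_n$. Thus
$(x_af)(ue^\la)=f(\partial_a(u)e^\la)$, and (iii) follows by induction.
\end{proof}

\section{The linking and the braiding}\label{s4}

\subsection{Statement of the main result}\label{4.1}
Write $x_i^\pm=x_{(i,\pm)}$. The labels $\pm$ can be interchanged at each vertex
$i$ separately. In this section we prove the following.

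\begin{theorem}\label{tlink}
For a suitable choice of labels, there are $\ga_1,\dots,\ga_r\in X$ such that
$x_i^\pm$ has weight $\pm\ga_i$ and the following hold.

{\rm(i)} The scalar $\ga_i(K_i)$ is not a root of unity, and
\[
x_i^+x_i^--\ga_i(K_i)^{-1}x_i^-x_i^+=\ell_i(1-K_i^2)\quad\text{with }\ell_i\ne0 .
\]

{\rm(ii)} For $i\ne j$ we have $\ga_i(K_j)=\ga_j(K_i)$ and
$\ga_j(K_i)^2=\ga_i(K_i)^{a_{ij}}$.
\end{theorem}

Part (i) is proved in \S\ref{4.2} for every choice of labels, and part (ii) in
\S\ref{4.3}. We will repeatedly use that a finite dimensional $H$-comodule is an
$H^\circ$-module on which $T$ acts with weights in $X$. Every $\la\in X$ is a
weight of some such comodule, because $H$ is the union of its finite dimensional
subcoalgebras and maps onto $\KK[X]$. The same applies to any Hopf quotient of
$H$ which maps onto $H/J$.

\subsection{Restriction to an extremal ray}\label{4.2}
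Let $D_i\subset H^\circ$ be the Hopf subalgebra generated by $T$ and $x_i^\pm$.

\begin{lemma}\label{lray}
The ideal $N_i$ is the annihilator of $D_i$ in $H$. In particular, it is a Hopf
ideal.
\end{lemma}

\begin{proof}
Each of $x_i^\pm$ is a matrix coefficient of a two dimensional $H$-module with
composition factors $K_i$ and $1$. Taking tensor products, we see that $D_i$ is
spanned by coefficients of finite dimensional modules $M$ whose composition
factors lie in a single coset of $\langle K_i\rangle$ in $T$. A power of $J$
kills $M$, so $M$ is a $\wh B$-module. By Proposition \ref{pB}(i), $B_\be$
multiplies the generalized weights of $\KK[X]$ on $M$ by $K_\be$. Hence $B_\be$
kills $M$ unless $\be\in\NN\al_i$. Thus the elements of $D_i$, extended
continuously to $\wh B$, kill $\mathfrak n_i$.

Conversely, let $h\notin N_i$. Let $n$ be minimal such that the component
$u=\sum_\la u_\la e^\la$ of $\iota(h)$ in $B_{n\al_i}$ is nonzero, where
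$u_\la\in S_{n\al_i}$. For $a_1,\dots,a_n\in\{(i,\pm)\}$, the first paragraph and
Lemma \ref{lprim}(iii) give
\[
(x_{a_1}\cdots x_{a_n}t)(h)=\sum_\la\la(t)\,\partial_{a_n}\cdots\partial_{a_1}(u_\la).
\]
By Lemma \ref{lplane}, this is nonzero for suitable $a_1,\dots,a_n$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlink}{\rm(i)}]
Abbreviate $x^\pm=x_i^\pm$, $\ka_\pm=\ka_{(i,\pm)}$ and $K=K_i$. Lemma
\ref{lplane} says that $\ka_+(K)\ka_-(K)=1$. A direct computation then shows that
$x^+x^--\ka_-(K)x^-x^+$ belongs to $\PP_{K^2}$. By Lemma \ref{lprim}(i),
\begin{equation}\label{link}
x^+x^--\ka_-(K)x^-x^+=\ell(1-K^2)\quad\text{for some }\ell\in\KK .
\end{equation}

Suppose that $\ell=0$. Then $x^\pm$ are normal elements of $D_i$. Let $W$ be a
simple comodule over the Hopf algebra $H/N_i$. By Lemma \ref{lray}, $D_i$
separates the elements of $H/N_i$, so $W$ is a simple $D_i$-module. If
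$\ka_+\ne0$, then $x^+$ is nilpotent on $W$, and being normal it acts by zero. If
$\ka_+=0$, then $\ka_-(K)=1$, so $x^+$ is central in $D_i$ and acts by a scalar.
The same holds for $x^-$. Hence $W$ is one dimensional.

Some simple comodule has the weight $\al_i$. Its matrix coefficient is a
grouplike element of $H/N_i$, hence a unit, and it maps to $e^{\al_i}$. This
contradicts Proposition \ref{pM}(ii). Therefore $\ell\ne0$. Comparing weights in
\eqref{link} gives $\ka_-=-\ka_+$, and we set $\ga_i=\ka_+$.

If $\ga_i(K)$ is a root of unity, then it equals $1$, and $K$ commutes with
$x^\pm$. Take the trace of \eqref{link} on an eigenspace of $K$ in a finite
dimensional comodule. We find that $\la(K)^2=1$ for every weight $\la$ of the
comodule. This fails for $\la=\al_i$.
\end{proof}

\subsection{The Cartan matrix}\label{4.3}
\begin{proof}[Proof of Theorem \ref{tlink}{\rm(ii)}]
Fix $i\ne j$ and put $m=-a_{ij}$. Throughout the proof, $a,c\in\{(i,\pm)\}$ and
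$b\in\{(j,\pm)\}$. The positive roots of the form $n\al_i+\al_j$ are those with
$0\le n\le m$. So by \eqref{hilb}, the space $M=\bigoplus_nS_{n\al_i+\al_j}$,
graded by $n$, has Hilbert series
$2(1+\mathsf t+\dots+\mathsf t^m)(1-\mathsf t)^{-2}$.

For $u\in S_\be$ define
\[
\mathrm{ad}_a(u)=y_au-\ka_a(K_\be)uy_a .
\]
Let $M'\subset M$ be the smallest subspace which contains $y_j^\pm$ and is stable
under both operators $\mathrm{ad}_a$. Clearly $M=M'S^{(i)}$. By \eqref{leib} and
induction, both operators $\partial'_c$ kill $M'$. Hence
$\partial'_c(us)=u\,\partial'_c(s)$ for $u\in M'$ and $s\in S^{(i)}$. Consider a
relation $\sum u_{kl}(y_i^+)^k(y_i^-)^l=0$ with $u_{kl}\in M'$. By Lemma
\ref{lplane}, iterating the $\partial'_c$ isolates any coefficient $u_{kl}$ with
$k+l$ maximal, so all coefficients vanish. Thus $M\cong M'\otimes S^{(i)}$, and
\begin{equation}\label{Mprime}
M'\text{ has Hilbert series }2(1+\mathsf t+\dots+\mathsf t^m).
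\end{equation}

Put $z_n^{ab}=\mathrm{ad}_a^n(y_b)$ and $\pi_{ab}=p_{ab}p_{ba}$. Induction on
$n$, using \eqref{leib}, gives
\begin{equation}\label{dz}
\partial_a(z^{ab}_n)=(n)_{p_{aa}}\,(1-p_{aa}^{\,n-1}\pi_{ab})\,z^{ab}_{n-1},
\qquad \partial_{\bar a}(z^{ab}_n)=0 .
\end{equation}
By \eqref{Mprime} there is a largest $n$ with $z_n^{ab}\ne0$. Call it $m_{ab}$.
Applying \eqref{dz} with $n=m_{ab}+1$ gives
\begin{equation}\label{pi}
\pi_{ab}=p_{aa}^{-m_{ab}} .
\end{equation}
By part (i), $p_{aa}$ is not a root of unity, $p_{\bar a\bar a}=p_{aa}^{-1}$, and
$\pi_{\bar a\bar b}=\pi_{ab}^{-1}$. Hence $m_{\bar a\bar b}=m_{ab}$. So there are
only two such integers, $m_+$ for equal signs and $m_-$ for opposite signs.

If both were positive, then all four $\pi_{ab}$ would differ from $1$. By
\eqref{dz}, the four elements $z_1^{ab}$ would be linearly independent, contrary
to \eqref{Mprime}. So one of $m_\pm$ is zero. By \eqref{pi}, the condition
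$m_-=0$ means that $\ga_i(K_j)=\ga_j(K_i)$, which is symmetric in $i$ and $j$.
Interchanging the labels at one of the two vertices interchanges $m_+$ and $m_-$.
If $a_{ij}=0$, both vanish by \eqref{Mprime}. Since the Dynkin diagram has no
cycles, the labels can be chosen so that $m_-=0$ for all pairs $i\ne j$.

Let $a$ and $b$ have equal signs. Now $\mathrm{ad}_{\bar a}$ kills $y_b$. It also
kills $y_a$, by Lemma \ref{lplane}. Being a skew derivation, it kills all
$z_n^{ab}$. Therefore $M'$ is spanned by the $z^{ab}_n$ with equal signs, and
\eqref{Mprime} gives $m_+=m$. Equation \eqref{pi} becomes
$\ga_i(K_j)\ga_j(K_i)=\ga_i(K_i)^{a_{ij}}$, as required.
\end{proof}

\section{Proofs of the main theorems}\label{s5}

\subsection{Reconstruction of $H$}\label{5.1}
Theorems \ref{tA} and \ref{tB} are derived from the following statement.

\begin{theorem}\label{trec}
Let $H$ be a Hopf algebra which is Morita equivalent to $\OO_q(G)$. Then there is
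a Hopf algebra isomorphism $\psi\colon H\to\OO_{q'}(G')$, where $(G',q')$ is
obtained from $(G,q)$ by some, possibly none, of the following replacements of
direct factors:
\[
(\SL_2,v)\rightsquigarrow(\PGL_2,v^{1/2}),\qquad
(\PGL_2,v)\rightsquigarrow(\SL_2,v^2).
\]
The group $G'$ has the same torus $T$ and the same elements $K_i$, and $\psi$
induces the identity on $\KK[X]$.
\end{theorem}

\begin{proof}
\emph{Step 1: the root datum.} Put $c_i=\frac12\langle\ga_i,\al_i^\vee\rangle$,
which is nonzero by Theorem \ref{tlink}(i). Since $q_i$ is not a root of unity,
the second identity in Theorem \ref{tlink}(ii) gives
$\langle\ga_j,\al_i^\vee\rangle=c_ia_{ij}$. The first one then gives $c_i=c_j$
for adjacent vertices. The coroots span the dual of $X\otimes\mathbb Q$, so
$\ga_j=c_j\al_j$ for all $j$. After interchanging the labels on whole components
of the diagram, we may assume that all $c_i$ are positive.

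Choose $q'_i$ with $(q'_i)^2=\ga_i(K_i)=q_i^{2c_i}$, taking $q'_i=q_i^{c_i}$ if
$c_i$ is an integer. Let $E'_i=x_i^+$. By Theorem \ref{tlink}(i), a suitable
nonzero multiple $F'_i$ of $x_i^-K_i^{-1}$ satisfies
\[
[E'_i,F'_i]=\frac{K_i-K_i^{-1}}{q'_i-(q'_i)^{-1}} .
\]
So every finite dimensional $H$-comodule is a module over
$\UU_{q'_i}(\mathfrak{sl}_2)$, and the eigenvalues of $K_i$ on it have the form
$\pm(q'_i)^n$ with $n\in\ZZ$. All $\la\in X$ occur as weights. Therefore
\begin{equation}\label{int}
c_i\al_i\in X\quad\text{and}\quad\langle X,\al_i^\vee\rangle\subset c_i\ZZ .
\end{equation}

A component of rank at least two contains vertices with $a_{ij}=-1$. There
\eqref{int} shows that $c_i$ and $c_i^{-1}$ are integers, so $c_i=1$. At an
isolated vertex, \eqref{int} shows that $2c_i$ and $2c_i^{-1}$ are integers, so
$c_i\in\{\frac12,1,2\}$. Let $X_1\subset X$ be the kernel of $\al_i^\vee$. If
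$c_i=\frac12$, then $X=\ZZ\frac{\al_i}2\oplus X_1$, and the vertex belongs to a
direct factor $\SL_2$ of $G$. If $c_i=2$, then $X=\ZZ\al_i\oplus X_1$, and it
belongs to a direct factor $\PGL_2$. Thus the roots $\ga_i$ and the coroots
$\ga_i^\vee=c_i^{-1}\al_i^\vee$ define a group $G'$ as in the statement. It has
the same Cartan matrix as $G$, and $K_i=\ga_i^\vee(q'_i)$.

\emph{Step 2: the relations.} The elements $E'_i,F'_i$ have the same coproducts
and the same commutation rules with $T$ as the generators of $\UU_{q'}(G')$. Let
$i\ne j$. A direct computation shows that $[E'_i,F'_j]K_j$ lies in
$\PP_{K_iK_j}$. Put $\be=(1-a_{ij})\al_i+\al_j$. The Serre expression in
$E'_i,E'_j$, and the Serre expression in $F'_i,F'_j$ multiplied on the right by
$K_\be$, lie in $\PP_{K_\be}$. This is the computation of \cite[Lemma 4.10]{Ja},
which uses only the coproducts and the commutation rules with $T$. All three
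elements have nonzero weight, so they vanish by Lemma \ref{lprim}(i).

We obtain a Hopf algebra homomorphism $\UU_{q'}(G')\to H^\circ$. Finite
dimensional $H$-comodules become rational modules. Hence the transpose is a Hopf
algebra homomorphism $\psi\colon H\to\OO_{q'}(G')$, and it is compatible with the
restriction maps to $\KK[X]$.

\emph{Step 3: surjectivity.} By (F2), the Hopf subalgebra $\psi(H)$ is the sum of
the coefficient spaces of a family of modules $V(\la)$. This family is closed
under duals and under taking constituents of tensor products. The tensor product
multiplicities are the classical ones, so the corresponding $G'$-modules are the
simple modules of $G'/N$ for a closed normal subgroup $N$. Every element of $X$
is a weight of one of them. Hence $N\cap T$ is trivial, and so is $N$. Thus
$\psi$ is onto.

\emph{Step 4: injectivity.} The ideal $\psi(J)$ is the kernel $I'$ of
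$\OO_{q'}(G')\to\KK[X]$. So $\psi$ induces surjections
$J^n/J^{n+1}\to(I')^n/(I')^{n+1}$. By Propositions \ref{pB} and \ref{pM}, both
sides are free $\KK[X]$-modules of the same finite rank, so these maps are
bijective. Therefore $\ker\psi\subset\bigcap J^n=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{tA} and \ref{tB} and Corollary \ref{cC}}
Under the hypothesis of Theorem \ref{tB}, no replacement in Theorem \ref{trec} is
possible. This proves Theorem \ref{tB}.

\begin{proof}[Proof of Theorem \ref{tA}]
We may assume that $H=A$ as an algebra and that $\iota$ is the inclusion. Suppose
that a replacement occurs at the vertex $i$. Then $\psi$ or its inverse is an
algebra isomorphism
\[
\varphi\colon\OO_v(\SL_2)\otimes A_1\to\OO_{v'}(\PGL_2)\otimes A_2 .
\]
Here $A_1,A_2$ are quantized coordinate rings, and on both sides the first factor
corresponds to $i$. The map $\varphi$ matches the ideals $I$ of the two sides. It
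also matches the $i$-th summands of $I/I^2$, because on both sides this summand
is the eigenspace on which conjugation by $e^\la$ acts by $\la(K_i)$.

The element $b\otimes1$ is normal and has a nonzero class in the $i$-th summand.
Hence the same is true of $z=\varphi(b\otimes1)$. In the notation of Lemma
\ref{lnormal}, the $i$-th summand on the right is $I'/(I')^2\otimes\KK[X_2]$,
where $X_2$ is the character lattice belonging to $A_2$. For a suitable character
$t$ of $A_2$, the element $(\mathrm{id}\otimes t)(z)$ therefore lies in
$I'\setminus(I')^2$. It is normal in $\OO_{v'}(\PGL_2)$, which contradicts Lemma
\ref{lnormal}. Thus $(G',q')=(G,q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cC}]
By Theorem \ref{tA}, the two Hopf algebras of regular functions are isomorphic. A
complex cosemisimple Hopf algebra has at most one compact involution up to Hopf
algebra automorphisms \cite{An}. So they are isomorphic as Hopf $*$-algebras.
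\end{proof}

\begin{remark}
Semisimplicity of $G$ cannot be dropped. The algebra $\OO_q(\mathrm{GL}_n)$ is
isomorphic to $\OO_q(\SL_n)\otimes\KK[z^{\pm1}]$ by \cite{LS}. The quantum Borel
algebra $\KK\langle a^{\pm1},b\rangle/(ab-qba)$ has the coproducts
$\De(a)=a\otimes a$, $\De(b)=b\otimes1+a^m\otimes b$ for all $m\in\ZZ$, and only
$m=0$ gives a cocommutative one. The example of $\mathrm{SO}_4$ in the
introduction shows that Theorems \ref{tA} and \ref{tB} both fail for $q=1$.

We do not treat other roots of unity, or the corresponding problem for quantized
enveloping algebras. We also leave open whether the replacements in Theorem
\ref{trec} can actually occur under a Morita equivalence.
\end{remark}

\begin{thebibliography}{HLT}
\bibitem[APW]{APW} H. H. Andersen, P. Polo, and K. Wen, \emph{Representations of
quantum algebras}, Invent. Math. 104 (1991), 1--59.
\bibitem[An]{An} N. Andruskiewitsch, \emph{Compact involutions of semisimple
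quantum groups}, Czechoslovak J. Phys. 44 (1994), 963--972.
\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{A characterization
of quantum groups}, J. Reine Angew. Math. 577 (2004), 81--104.
\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on algebraic
quantum groups}, Birkh\"auser, 2002.
\bibitem[DV]{DV} M. Donvil and S. Vaes, \emph{W$^*$-superrigidity for discrete
quantum groups}, preprint, 2025.
\bibitem[Gi]{Gi} O. Giselsson, \emph{$q$-Independence of the Jimbo--Drinfeld
quantization}, Comm. Math. Phys. 376 (2020).
\bibitem[HLT]{HLT} T. J. Hodges, T. Levasseur, and M. Toro, \emph{Algebraic
structure of multiparameter quantum groups}, Adv. Math. 126 (1997), 52--92.
\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud.
Math. 6, Amer. Math. Soc., 1996.
\bibitem[Jo]{Jo} A. Joseph, \emph{Quantum groups and their primitive ideals},
Springer, 1995.
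\bibitem[LS]{LS} T. Levasseur and J. T. Stafford, \emph{The quantum coordinate
ring of the special linear group}, J. Pure Appl. Algebra 86 (1993), 181--186.
\bibitem[LY]{LY} L.-B. Li and J.-T. Yu, \emph{Isomorphisms between quantum groups
$U_q(\mathfrak{sl}_{n+1})$ and $U_p(\mathfrak{sl}_{n+1})$}, arXiv:1001.0154.
\bibitem[Po]{Po} V. L. Popov, \emph{Underlying varieties and group structures},
Izv. Math. 86 (2022).
\bibitem[So]{So} P. M. So{\l}tan, \emph{Quantum spaces without group structure},
Proc. Amer. Math. Soc. 138 (2010).
\bibitem[Wo]{Wo} S. L. Woronowicz, \emph{Twisted $SU(2)$ group. An example of a
non-commutative differential calculus}, Publ. RIMS 23 (1987), 117--181.
\bibitem[Y1]{Y1} M. Yakimov, \emph{On the spectra of quantum groups}, Mem. Amer.
Math. Soc. 229 (2014), no. 1078.
\bibitem[Y2]{Y2} M. Yakimov, \emph{Rigidity of quantum tori and the
Andruskiewitsch--Dumas conjecture}, Selecta Math. 20 (2014), 421--464.
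\end{thebibliography}
\end{document}
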